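# Contiguity relations for all the Painlevé-Gambier equations with P$_{\rm II}$ or P$_{\rm IV}$ coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

Five equations of the Painlevé-Gambier classification have coefficients built from solutions of P$_{\rm II}$, P$_{\rm IV}$ or their autonomous forms. A contiguity relation was known for one of them, P$_{35}$. We obtain the relations for the other four and integrate them. One homographic equation suffices for P$_{42}$, while P$_{45}$, P$_{46}$ and P$_{47}$ require exactly three. In all five cases we compute the degrees of the iterates and the exact number of branches of the scalar relation. We also prove that the degree growth is quadratic only if the coefficients eventually obey a discrete Painlevé equation.

## 1. Introduction

When a Bäcklund transformation of a Painlevé equation is iterated, the derivatives can be eliminated and a discrete Painlevé equation remains. The first example is due to Jimbo and Miwa [1], and the procedure was made systematic by Fokas, Grammaticos and Ramani [2]. Sakai [3] explained these contiguity relations through the geometry of rational surfaces, and new examples continue to appear [4].

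Much less is known about the other members of the list of fifty equations of Painlevé and Gambier [5,6]. Equation P$_{34}$ was treated in [7]. Lafortune, Grammaticos, Ramani and Winternitz [8] derived contiguity relations for P$_{35}$ and for the Gambier equation, and proposed extending their study to the rest of the list. Linearisable equations were considered further in [9].

Ten equations of the list have coefficients which themselves solve a Painlevé equation or its autonomous form (see [10]). Five of them, numbers 10, 26, 28, 36 and 48, are attached to P$_{\rm I}$, which has no parameter to shift. The others are numbers 35, 42, 45, 46 and 47. Differential systems with such coefficients have recently been studied by Guillot [11] and by Dell'Atti and Filipuk [12], who interpret them as blow-ups along a particular solution. On the discrete side we know of no result beyond the case of P$_{35}$.

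For P$_{35}$ three things were done in [8]. A system of two homographic equations was derived. It was argued, without proof, that the corresponding scalar relation has exponentially many branches. Finally, singularity confinement was shown to give back the equation obeyed by the coefficients.

Here we settle all three questions for the five equations. Sections 2 to 4 give the missing contiguity relations. In section 5 we compute their degrees and prove that the least possible number of homographic equations is one for P$_{42}$, two for P$_{35}$ and three for the others. In section 6 we prove that the scalar relation produces exactly $3^n$ images in $n$ steps for P$_{35}$, and $4^n$ for P$_{45}$, P$_{46}$ and P$_{47}$. In section 7 we let the coefficients be arbitrary sequences and find the necessary and sufficient condition for quadratic degree growth.

The integration of the differential equations goes back to Gambier, and we recall it in the form we need. Throughout, $S$ is a linear function of $z$ with slope $\kappa$, the autonomous case being $\kappa=0$. The parameters $a_n$ introduced below are assumed nonzero. When a discrete system is studied by itself, $z$ is fixed at a value where its coefficients are finite and their denominators do not vanish.

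## 2. A mapping related to P$_{42}$

Equation 42 can be written as

$$W''=\frac23\Big(\frac1W+\frac1{W-1}\Big)W'^2+MW'+2W(W-1)\Big(\frac{\partial G}{\partial z}+MG\Big),\tag{2.1}$$

$$G=g_0-\frac{g_1}W+\frac{g_2}{W-1},\qquad 3M=g_0(2W-1)+g_1-g_2-\frac{2g_1}W-\frac{2g_2}{W-1}.$$

Here $(g_0,g_1,g_2)$ is a particular solution of the symmetric form of P$_{\rm IV}$ [13],

$$f_i'=f_i(f_{i+1}-f_{i+2})+\alpha_i,\qquad f_0+f_1+f_2=S,\qquad \alpha_0+\alpha_1+\alpha_2=\kappa,\tag{2.2}$$

with indices modulo 3. Let $f$ be the general solution and put

$$t=f_0-g_0,\qquad W=-\frac{f_1-g_1}{f_0-g_0}.\tag{2.3}$$

Subtracting the equations for $g$ from those for $f$, we get

$$W'=W(W-1)(3t+2G),\qquad t'=t\big[g_1-g_2-(2W-1)(g_0+t)\big].\tag{2.4}$$

The first equation gives $t$ rationally, and the second then becomes (2.1).

We use the Bäcklund transformation [13]

$$(f_0,f_1,f_2)\to\Big(f_1,\ f_2+\frac{\alpha_1}{f_1},\ f_0-\frac{\alpha_1}{f_1}\Big),\qquad(\alpha_0,\alpha_1,\alpha_2)\to(-\alpha_1,\ \alpha_1+\alpha_2,\ \alpha_0+\alpha_1).\tag{2.5}$$

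After $n$ steps we write $(f_0,f_1)=(x_n,x_{n+1})$, $(g_0,g_1)=(q_n,q_{n+1})$ and $(\alpha_0,\alpha_1)=(-a_n,a_{n+1})$. Both $x$ and $q$ satisfy d-P$_{\rm I}$:

$$x_{n+1}+x_n+x_{n-1}=S+\frac{a_n}{x_n},\qquad a_{n+2}=a_n+\kappa.\tag{2.6}$$

The $n$th solution of P$_{42}$ is $W_n=-(x_{n+1}-q_{n+1})/(x_n-q_n)$. We subtract the two copies of (2.6) and divide by $x_n-q_n$, with the result

$$W_n-1+\frac1{W_{n-1}}=\frac{a_n}{q_nx_n}.\tag{2.7}$$

This gives $x_n$ and, after an upshift, $x_{n+1}$. Substituting both into $x_{n+1}+W_nx_n=q_{n+1}+W_nq_n$, we arrive at

$$\frac{a_{n+1}}{q_{n+1}}\,\frac1{W_nW_{n+1}-W_n+1}+\frac{a_n}{q_n}\,\frac{W_{n-1}}{W_{n-1}W_n-W_{n-1}+1}=q_n+\frac{q_{n+1}}{W_n}.\tag{2.8}$$

*Thus P$_{42}$ has the single-valued three-point contiguity relation (2.8). By (2.7), it is birationally equivalent to d-P$_{\rm I}$.*

The cyclic permutation of the indices in (2.2) acts simply by $W\to(W-1)/W$. Together with (2.5) it generates the extended affine Weyl group of P$_{\rm IV}$. The contiguity relations in every other direction of the parameter plane are therefore obtained by composing (2.8) with this homography.

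## 3. A discrete system related to P$_{45}$

Equations 45, 46 and 47 have the common form

$$\begin{aligned}W''={}&\frac34\Big(\frac1W+\frac1{W-1}\Big)W'^2+\Big(A+\frac BW-\frac C{W-1}\Big)W'\\&+W(W-1)\Big[4D^2(2W-1)+\frac{B^2}{W^2}-\frac{C^2}{(W-1)^2}+\frac{2B'+AB+H}W+\frac{2C'+AC}{W-1}\Big],\end{aligned}\tag{3.1}$$

with $B+C=-3A/2$. This equation is the result of eliminating $t$ from

$$W'=-2W(W-1)t+2B(W-1)+2CW,\qquad t'=At+\Big(W-\frac12\Big)(t^2-4D^2)-\frac H{2W}.\tag{3.2}$$

The coefficients involve P$_{\rm II}$, $v''=2v^3+Sv+\alpha$, which we write as

$$v'=p-v^2-S/2,\qquad p'=2vp+a,\qquad a=\alpha+\kappa/2.\tag{3.3}$$

If $(q,P)$ is a particular solution, then $w=(p-P)/(v-q)$ is the solution of P$_{35}$ used in [8]. It satisfies

$$(v-q)'=(v-q)(w-v-q),\qquad w'=-w^2+4qw+3p-P.\tag{3.4}$$

For P$_{45}$ we need a second particular solution $(\hat q,\hat P)$, and a hat will mark everything built from it. With $e=\hat q-q$ the coefficients are

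$$A=\frac{e'}e,\quad B=-\frac34(A+q+\hat q),\quad C=-\frac34(A-q-\hat q),\quad D=\frac e2,\quad H=0.\tag{3.5}$$

The solution is

$$W=\frac{\hat w-w}{2e},\qquad t=2v-q-\hat q.\tag{3.6}$$

Indeed, let $b=(\hat P-P)/e=A+q+\hat q$. Then $w=b+W(t-e)$ and $\hat w=b+W(t+e)$. Write (3.4) for both particular solutions. The difference of the equations for $\hat w'$ and $w'$ gives the first equation of (3.2), and the sum of the other two gives the second.

The Bäcklund transformation $\alpha\to\alpha+\kappa$ leads to alternate d-P$_{\rm I}$ [1,2]:

$$v_{n+1}+v_n=-\frac{a_n}{p_n},\qquad p_n+p_{n-1}=2v_n^2+S,\qquad a_n=a+n\kappa.\tag{3.7}$$

We apply it to the particular solutions as well, and set

$$s_n=q_n+q_{n+1}=-\frac{a_n}{P_n},\qquad u_n=-\frac{p_{n-1}-P_{n-1}}{v_n-q_n}.$$

Subtraction of the equations for $q$ from those for $v$ yields

$$w_n-u_n=2(v_n+q_n),\qquad \frac1{u_{n+1}}-\frac1{w_n}=\frac{s_n}{p_n}.\tag{3.8}$$

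In this notation the system found in [8] for P$_{35}$ equates three expressions for $2(v_n-q_n)$:

$$\frac{2s_nu_{n+1}}{w_n-u_{n+1}}-\frac{2P_n}{w_n}=w_n-u_n-4q_n=\frac{2P_{n-1}}{u_n}-\frac{2s_{n-1}w_{n-1}}{w_{n-1}-u_n}.\tag{3.9}$$

For P$_{45}$ we note that $\hat u_n-u_n=2e_n(W_n-1)$, by (3.8), and introduce

$$X_n=\frac{\hat w_n}{\hat w_n-w_n},\qquad Y_n=\frac{\hat u_n}{\hat u_n-u_n},\qquad\Phi_n(X)=\frac{P_n}{X-1}-\frac{\hat P_n}X.$$

Eliminating $p_n$ between the definitions of $w_n$ and $\hat w_n$, and $p_{n-1}$ between those of $u_n$ and $\hat u_n$, we find

$$v_n-q_n=e_nX_n-\frac{\hat P_n-P_n}{2e_nW_n}=e_nY_n+\frac{\hat P_{n-1}-P_{n-1}}{2e_n(W_n-1)}.\tag{3.10}$$

Next write $X=X_n$, $Y=Y_{n+1}$, $\lambda=2e_nW_n$ and $\mu=2e_{n+1}(W_{n+1}-1)$, so that

$$w_n=\lambda(X-1),\quad\hat w_n=\lambda X,\quad u_{n+1}=\mu(Y-1),\quad\hat u_{n+1}=\mu Y.$$

The identity $e=(v-q)-(v-\hat q)$, taken at $n$ and at $n+1$, becomes

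$$\frac{p_n}{\lambda X(X-1)}=\frac{\Phi_n(X)}\lambda+e_n,\qquad\frac{p_n}{\mu Y(Y-1)}=\frac{\Phi_n(Y)}\mu-e_{n+1}.\tag{3.11}$$

The second relation of (3.8) and its hatted copy are linear in $p_n/\lambda$ and $p_n/\mu$. Since $\hat s_n-s_n=e_n+e_{n+1}$, their solution is

$$\frac{p_n(Y-X)}{\lambda X(X-1)}=s_n+(e_n+e_{n+1})Y,\qquad\frac{p_n(Y-X)}{\mu Y(Y-1)}=s_n+(e_n+e_{n+1})X.$$

We compare this with (3.11) and adjoin (3.10), obtaining

$$2e_n^2(X_n-Y_n)=\frac{\hat P_n-P_n}{W_n}+\frac{\hat P_{n-1}-P_{n-1}}{W_n-1},\tag{3.12a}$$

$$\frac{s_n+e_nX_n+e_{n+1}Y_{n+1}}{Y_{n+1}-X_n}=\frac{\Phi_n(X_n)}{2e_nW_n},\tag{3.12b}$$

$$\frac{s_n+e_nX_n+e_{n+1}Y_{n+1}}{Y_{n+1}-X_n}=\frac{\Phi_n(Y_{n+1})}{2e_{n+1}(W_{n+1}-1)}.\tag{3.12c}$$

Each equation links three consecutive terms of the sequence $\dots,Y_n,W_n,X_n,Y_{n+1},\dots$ and is homographic in the outer two. From $(W_n,X_n)$ we recover $v_n$ by (3.10) and $p_n$ by (3.11).

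*System (3.12) is therefore a contiguity relation for P$_{45}$, birationally equivalent to alternate d-P$_{\rm I}$.*

## 4. A discrete system related to P$_{46}$ and P$_{47}$

These equations involve a single particular solution. They are (3.1) with

$$H=2P,\qquad A=-\frac{H'}H,\qquad B=0,\qquad C=-\frac32A,\qquad D=\frac aH,\tag{4.1}$$

where $\kappa=1$ for P$_{47}$ and $\kappa=0$ for P$_{46}$. In the latter case the transformation (3.7) preserves $\alpha$ but changes the coefficient $H$. From (3.3) and (3.7) we have $A_n=q_{n+1}-q_n$, $s_n=-2D_n$ and $s_n'=A_ns_n$.

The pair $(-v_{n+1},p_n)$ solves (3.3) with parameter $-a_n$, so (3.4) also gives

$$u_{n+1}'=-u_{n+1}^2-4q_{n+1}u_{n+1}+3p_n-P_n.$$

We define $W_n$ and $t_n$ by

$$w_n=W_n(t_n+s_n),\qquad u_{n+1}=W_n(t_n-s_n).\tag{4.2}$$

By (3.8), $p_n=W_n(t_n^2-s_n^2)/2$. Dropping the index, the difference and the sum of the equations for $w_n'$ and $u_{n+1}'$ read

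$$(sW)'=-2sW^2t+2sW(t-A),$$

$$(Wt)'=-W^2(t^2+s^2)+2W(s^2-At)+\tfrac32W(t^2-s^2)-P.$$

These are equivalent to (3.2) with the coefficients (4.1), so $W_n$ is the required solution. Substituting (4.2) into (3.9) we find

$$w_n-u_n=\frac{H_{n-1}}{u_n}-\frac{u_n}{W_{n-1}}+2A_{n-1},\tag{4.3a}$$

$$w_n-u_n=\frac{w_n}{W_n}-\frac{H_n}{w_n}-2A_n,\tag{4.3b}$$

$$u_{n+1}-w_n=4D_nW_n.\tag{4.3c}$$

This is again a chain of three homographic equations, now for the sequence $\dots,W_{n-1},u_n,w_n,W_n,\dots$. We return to (3.7) by $v_n=(w_n-u_n)/2-q_n$ and $p_n=P_n+w_n(v_n-q_n)$.

*System (4.3) is a contiguity relation for P$_{46}$ and P$_{47}$, birationally equivalent to (3.7).*

## 5. The degrees and the number of equations

From now on $W_n$ stands for $w_n$ in the case of P$_{35}$, where we take $t_n=v_n$. Let $N(n)$ be the degree in $W_0'$, or equivalently in $t_0$, of $W_n$ as a rational function of $W_0$ and $W_0'$. Following Takenawa [14], we compute it as an intersection number on the surfaces of [3].

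For (3.7), let ${\cal X}_n$ be the surface obtained from $\mathbb P^1\times\mathbb P^1$, with coordinates $(v_n,p_n)$, by eight blow-ups over $v=\infty$. Two of them, $E_1$ and $E_2$, follow the branch $p=-a_n/v$. The other six, $E_3,\dots,E_8$, follow the branch $p=2v^2+S+a_{n-1}/v$. Let $H_v$ and $H_p$ be the classes of the lines $v=$ const and $p=$ const, and put

$$\delta=2H_v+2H_p-E_1-\dots-E_8,\qquad\beta=H_p-E_1-E_2,\qquad\theta=H_v-E_4-E_5.$$

The map $v\to-v-a_n/p$ is resolved by $E_1$ and $E_2$. In the second branch it replaces $a_{n-1}$ by $2a_n-a_{n-1}=a_{n+1}$. It acts on classes by the reflection $\sigma F=F+(F\cdot\beta)\beta$. The map $p\to2v^2+S-p$ is resolved by $E_3,\dots,E_6$ and exchanges the two branches. Its action $\rho$ fixes $H_v$ and is otherwise given by

$$H_p\to H_p+2H_v-E_3-\dots-E_6,\quad E_i\to H_v-E_{9-i}\ \ (3\le i\le6),\quad E_1\leftrightarrow E_7,\quad E_2\leftrightarrow E_8.$$

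So one step of (3.7) is an isomorphism ${\cal X}_n\to{\cal X}_{n+1}$, with pull-back $T=\sigma\rho$. We also blow up the points $(q_n,P_n)$ and $(\hat q_n,\hat P_n)$. These points lie on orbits, so their classes $E$ and $\hat E$ are fixed by $T$.

The level curves of $W$ are the lines through $(q,P)$ for P$_{35}$, and the parabolas $p=2Wv^2+\dots$ through both points for P$_{45}$. For P$_{46}$ and P$_{47}$, by (3.8) and (4.2), they are

$$(p-P)^2=2W(v-q)\big[p(v-q)+s(p-P)\big],$$

with a double point at $(q,P)$. The corresponding classes are

$$\begin{aligned}F_{35}&=H_v+H_p-E_3-E,\\F_{45}&=2H_v+H_p-E_3-E_4-E-\hat E,\\F_{47}&=2H_v+2H_p-E_1-E_2-E_3-E_4-2E.\end{aligned}\tag{5.1}$$

Each has square zero, so there is no further base point, and

$$N(n)=F\cdot T^nF=-\tfrac12(T^nF-F)^2.$$

The formulas for $\sigma$ and $\rho$ give $T\delta=\delta$, $T\beta=\beta+\delta$, $T\theta=-\theta-\beta$ and

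$$TF_{35}=F_{35}+\theta+2\beta,\qquad TF_{45}=F_{45}+2\beta,\qquad TF_{47}=F_{47}+2\beta+\delta.$$

We may compute modulo $\delta$, which is orthogonal to $\delta$, $\beta$ and $\theta$. In the last two cases $T^nF-F\equiv2n\beta$. In the first it is $3n\beta/2$, plus $\theta+\beta/2$ when $n$ is odd. Since $\beta^2=\theta^2=-2$ and $\beta\cdot\theta=1$, this determines $N(n)$.

For P$_{42}$ we start from the projective closure of the plane $f_0+f_1+f_2=S$, with line class $L$. We blow up three times along each branch $f_{i-1}f_i=\alpha_i$, $f_i\to0$, and call $\beta_i$ the class $L$ minus the three exceptional classes of that branch. The map (2.5) is quadratic, with its three base points on the branch $i=1$, and it carries the other two branches to branches for the new parameters. Hence $TL=L+\beta_1$, and the $\beta_i$ transform like the $\alpha_i$. The class of $W$ is $L-E$, so $N(n)=\sum_{j=0}^{n-1}L\cdot T^j\beta_1$. The terms of this sum are $1,2,4,5,7,8,\dots$

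*The degrees are therefore*

$$N_{42}(n)=\Big\lceil\frac{3n^2}4\Big\rceil,\qquad N_{35}(n)=\Big\lceil\frac{9n^2}4\Big\rceil,\qquad N_{45}(n)=N_{46}(n)=N_{47}(n)=4n^2.\tag{5.2}$$

We now ask whether a better choice of auxiliary variables could shorten (3.12) or (4.3). In a chain of homographic equations any two consecutive variables are birational coordinates on the space of initial conditions. Accordingly, by a *contiguity relation of length $\ell$* we mean a sequence of rational functions $y_0=W_0,y_1,\dots,y_\ell=W_n$ with this property, for some $n\ne0$. Length one requires $N(n)=1$, which happens only for P$_{42}$.

Let $F$ be $F_{45}$ or $F_{47}$, and let $y$ be any rational function such that $(W_0,y)$ are coordinates. Blow up the base points of $y$, and let $F'$ be the class of its level curves. Then $F'^2=0$ and $F\cdot F'=1$. Denote by $E_j'$ all the exceptional classes beyond the first eight, and put $m_j=F\cdot E_j'$ and $m_j'=F'\cdot E_j'\ge0$. We have $F\cdot\delta=4$. Since the level curves of $y$ are rational, adjunction gives

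$$d:=F'\cdot\delta=2+\sum m_j'.$$

The class $\gamma=F'/d-F/4$ is orthogonal to $\delta$ and has square $-1/(2d)$. Put $\epsilon=\gamma\cdot\beta$, and let $\gamma_0$ be the component of $\gamma$ orthogonal to $\beta$ and to all the $E_j'$. Then

$$1=d\epsilon^2+2d\sum_j\Big(\frac{m_j'}d-\frac{m_j}4\Big)^2+2d\,(-\gamma_0^2).\tag{5.3}$$

By the Hodge index theorem the last term is nonnegative, and it vanishes only if $\gamma_0$ is a multiple of $\delta$. This requires $d$ to be divisible by 4, because $\delta\cdot(E_4-E_5)=0$ while

$$\gamma_0\cdot(E_4-E_5)=\frac{F'\cdot(E_4-E_5)}d-\frac14.$$

Suppose that $|\epsilon|\ge1/2$. Then (5.3) leaves three values of $d$.

- If $d=2$, all the $m_j'$ vanish. The first two terms are each at least $1/2$ and the third is positive, which is impossible.
- If $d=3$, only one $m_j'$ is nonzero. For $F_{45}$ the first two terms add up to at least $3/4+3/8>1$. For $F_{47}$ we have $F\cdot\beta=0$, so $|\epsilon|\ge2/3$ and the first term alone exceeds 1.
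- If $d=4$, then $|\epsilon|=1/2$ and the last two terms vanish. Thus $F'=F\pm\beta+c\delta$, with $c$ an integer because $\delta$ is primitive. Since $F\cdot\beta$ is 2 or 0, the number $F\cdot F'$ is even, a contradiction.

Hence $|\epsilon|<1/2$. Call $(F\cdot\beta)/(F\cdot\delta)$ the *position* of a class $F$. We have shown that the positions of $W_0$ and $y$ differ by less than $1/2$. The same holds for $W_n$ and any coordinate paired with it, because $T$ lowers every position by exactly 1. But the positions of $W_0$ and $W_n$ differ by $|n|\ge1$, so no function $y$ can be paired with both.

*The least length of a contiguity relation is one for P$_{42}$, two for P$_{35}$, and three for P$_{45}$, P$_{46}$ and P$_{47}$.*

In particular the two-equation form found in [8] does not exist for the last three equations. Positions do not depend on the particular solutions, so this remains true if $W_n$ is built from particular solutions unrelated to those of $W_0$.

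## 6. The branches of the scalar relations

We leave P$_{42}$ aside and put $N=N(1)$, which is 3 or 4. Elimination of the auxiliary variables gives an irreducible polynomial relation between $W_{n-1}$, $W_n$ and $W_{n+1}$. A multivalued relation may still be integrable in the sense of Veselov [15] if its branches recombine (see also [16]). We shall prove that here they never do.

We treat the initial values of the particular solutions as indeterminates, generating a field $K$ over $\mathbb C$. Let $\Omega$ be an algebraic closure of $K(W_0,W_1)$. By a *solution* we mean a solution of (3.7) in $\Omega$ whose initial values are algebraically independent over $K$. By (5.2), exactly $N$ solutions share a given pair $(W_j,W_{j+1})$.

A *path* is a sequence of solutions $\xi_1,\dots,\xi_n$ in which $\xi_1$ has the given $(W_0,W_1)$, and $\xi_{j+1}$ shares $(W_j,W_{j+1})$ with $\xi_j$. Its endpoint is the pair $(W_n,W_{n+1})$ of $\xi_n$. There are $N^n$ paths, and their endpoints are the images of $(W_0,W_1)$ after $n$ steps. To separate them we use a limit in which the last step degenerates and the earlier ones do not.

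We need an elementary fact about valued fields of residue characteristic zero. Let $\phi(t)=U/V$ have degree $N$, and let its reduction be $U_1/V_1$ in lowest terms, of degree $N'\ge1$. If $c$ has transcendental residue $\bar c$, then $U-cV$ reduces to $h\,(U_1-\bar cV_1)$. The factor $h$ is independent of $\bar c$, and the other factor is irreducible. Therefore exactly $N'$ roots of $\phi(t)=c$ have transcendental residue, and the decomposition group permutes them transitively. If $N'=N-1$, this group fixes the remaining root, so the Galois group of $\phi(t)=c$ is doubly transitive.

We apply this to $W_{j+1}$ as a function of $t_j$ over $K(W_j)$. Put $m=n$ for P$_{35}$ and P$_{45}$, and $m=n+1$ for P$_{46}$ and P$_{47}$. Take the values of the particular solutions at step $m$ as generators of $K$, and use the order of vanishing at $P_m=0$ as valuation.

In this limit $P_j$ stays finite and nonzero for every $j<m$. Indeed, among the zeros and poles of $p_j$ on ${\cal X}_j$, the only components not orthogonal to $\delta$ are $E_2$, $E_8$ and $H_p-E_1$. Seen on ${\cal X}_0$ they have positions $1-j$, $-j$ and $-1-j$, whereas the line $p_m=0$ has position $-1-m$. By (3.7) the $q_j$ with $j\le m$ stay finite too. The classes (5.1) of $W_0,\dots,W_n$ are thus unchanged, and for $j<n$ the function $W_{j+1}$ keeps its degree $N$.

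For $j=n$ the degree drops. We have $s_m\to\infty$, so $u_{m+1}\to0$ by (3.8). After an affine change of $W_{n+1}$ we find the following limits.

- For P$_{35}$, $w_{n+1}-2q_{n+1}\to2v_{n+1}=-2v_n-2a_n/p_n$. Here $p_n=w_n(v_n-q_n)$, so the degree is 2.
- For P$_{45}$, $2e_{n+1}(W_{n+1}-1)\to\hat u_{n+1}=\hat w_np_n/(p_n+\hat s_n\hat w_n)$. Here $\hat w_n$ is linear and $p_n$ is quadratic in $t_n$. They have no common zero, since $\hat P_n\ne0$, so the degree is 3.
- For P$_{46}$ and P$_{47}$, $2s_{n+1}W_{n+1}\to w_{n+1}$, which has degree 2 by (4.2) and (4.3a).

In the first two cases the degree drops by one, and the Galois group is doubly transitive. In the third case we get double transitivity from another limit, $W_n\to1$. There (4.3) gives, with $u=u_{n+1}$,

$$\frac1{W_{n+1}}=1-\frac{u-2A_{n+1}}w+\frac{H_{n+1}}{w^2},\qquad w=\frac{H_n}u+2A_n.$$

This function of $u$ has a double pole at $w=0$ and a simple pole at infinity, so its degree is 3.

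Now extend the valuation at $P_m=0$ to $\Omega$. Call a solution *regular* if its initial values have finite residues which are algebraically independent over the residue field of $K$. For any $j\le n$ this can be tested on $(W_j,t_j)$. Since the earlier degrees do not drop, two solutions sharing $(W_j,W_{j+1})$ with $j<n$ are either both regular or both not, whatever the extension.

On the other hand, let $\xi\ne\eta$ share $(W_n,W_{n+1})$, and choose an extension for which $\xi$ is regular. Since the last degree drops, one of the other $N-1$ solutions sharing this pair is not regular. By double transitivity we can compose the valuation with an automorphism of $\Omega$ fixing $K$ and $\xi$, so that this solution is $\eta$.

Suppose finally that two paths $(\xi_j)$ and $(\eta_j)$ have the same endpoint. In the sequence $\xi_n,\dots,\xi_1,\eta_1,\dots,\eta_n$, neighbours share a pair of index $j<n$. So $\eta_n$ is regular whenever $\xi_n$ is, and the preceding paragraph forces $\xi_n=\eta_n$. The paths shortened by one step then have the same endpoint, and by induction they coincide.

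*For generic particular solutions, a generic initial point has exactly $3^n$ images after $n$ steps of the scalar relation of P$_{35}$. For P$_{45}$, P$_{46}$ and P$_{47}$ it has exactly $4^n$.*

This proves the exponential proliferation expected in [8]. The case $n=1$ also shows that the scalar relation of P$_{35}$, described there as quadratic, is in fact cubic.

## 7. The conditions on the coefficients

We now let $a_n$, $q_n$ and $\hat q_n$ be arbitrary sequences. In (2.8) we require only $a_nq_n\ne0$. In (3.9), (3.12) and (4.3) we require $a_n$, $s_n$ and, where they occur, $\hat s_n$ and $e_n$ to be nonzero. We keep the definitions

$$P_n=-a_n/s_n,\quad\hat P_n=-a_n/\hat s_n,\quad H_n=2P_n,\quad A_n=q_{n+1}-q_n,\quad D_n=-s_n/2.$$

For (2.8) we define $S_n$ by demanding that $q$ solve

$$x_{n+1}+x_n+x_{n-1}=S_n+\frac{a_n}{x_n}.\tag{7.1}$$

For the other systems we demand that $(q,P)$ solve

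$$v_{n+1}+v_n=-\frac{a_n}{p_n},\qquad p_n+p_{n-1}=2v_n^2+R_nv_n+S_n.\tag{7.2}$$

Here $R_n=0$, except for (3.12), where $R_n$ is chosen so that $(\hat q,\hat P)$ is a solution as well.

The derivations of the discrete systems remain valid. In the case of (3.12), the term $R_n$ is added to both $w_n-u_n$ and $\hat w_n-\hat u_n$, and cancels. Each system is thus conjugate to (7.1) or (7.2) by transformations of bounded degree, which change the degrees of the iterates by bounded factors only.

The usual confinement conditions at the site $m$ are, respectively,

$$S_{m+1}=S_m,\qquad a_{m+2}-a_{m+1}-a_m+a_{m-1}=0,\tag{7.3}$$

$$R_{m+1}=-R_m,\qquad S_{m+1}=S_m,\qquad a_{m+1}-2a_m+a_{m-1}=0.\tag{7.4}$$

An alternating $R_n$ is removed by adding $R_n/4$ to $v_n$, $q_n$ and $\hat q_n$, which leaves (3.12) unchanged. So if these conditions hold for all large $m$, we eventually recover (2.6) or (3.7). The growth is then quadratic. For (2.6) this follows from (5.2). For (3.7) it holds because $T^2$ is the product of the reflections in $\beta$ and $\delta-\beta$, that is, a translation.

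For the converse we count zeros and poles, in the manner of Halburd [17] and of Halburd and Korhonen [18]. Let $\cal F$ be the set of $m\ge2$ at which the conditions fail. For (7.1) put $y_n=x_n$ and $r=2$, and start from $x_0=\tau$, $x_1=\tau+1$. For (7.2) put $y_n=p_n$ and $r=1$, and start from $v_1=0$, $p_1=\tau$. In both cases $y_0$ and $y_1$ are polynomials in $\tau$, and every $y_n$ has a simple pole at $\tau=\infty$. Let $d_n$ be the degree of $y_n$.

At each finite value of $\tau$ we group the poles into *blocks*.

- For (7.1), a block at $m$ consists of poles of $x_m$ and $x_{m+1}$, with $x_{m-1}$ and $x_{m+2}$ finite. The two poles have the same order, which we call the weight. By (7.1), every pole adjacent to a zero belongs to a block.
- For (7.2), a block at $m$ is any pole of $p_m$, and its weight is half the order.

Let $Z_m$ be the sum, over all finite $\tau$, of the weights of the blocks at $m$. Counting poles, including the one at infinity, gives

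$$d_n\ge Z_n+Z_{n+1-r}+1.\tag{7.5}$$

Now let $y_n$ have a zero of order $k$. Let $\mu_-$ and $\mu_+$ be the weights of the adjacent blocks, at $n-r$ and $n+1$, with weight 0 if there is no block. They are the pole orders of $x_{n-1}$ and $x_{n+1}$, or of $v_n$ and $v_{n+1}$. The sum of these two functions has a pole of order exactly $k$.

If $\mu_-\ne\mu_+$, then $k$ equals the larger weight, and we assign all of $k$ to the heavier block. If $\mu_-=\mu_+$, then $k\le\mu_\pm$, and we assign $k/2$ to each. A block of weight $\mu$ thus receives at most $\mu$ from each side. It receives at most $3\mu/2$ in all, unless it lies between two zeros and is the strictly heavier block for both.

Consider such an exceptional block at $m$. For (7.1) we have $x_{m-1}x_m\to a_{m-1}$, $x_{m+1}x_{m+2}\to a_{m+2}$ and $x_{m+1}/x_m\to-1$. The difference of (7.1) at $m+1$ and at $m$ then reads

$$S_{m+1}-S_m+\frac{a_{m+2}-a_{m+1}-a_m+a_{m-1}+o(1)}{x_m}=0.$$

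For (7.2) we have $p_{m-1}v_m\to-a_{m-1}$, $p_{m+1}v_{m+1}\to-a_{m+1}$ and $v_m+v_{m+1}\sim-a_m/(2v_m^2)$. The difference of the second equation at $m+1$ and at $m$ gives

$$(R_m+R_{m+1})v_m-(S_{m+1}-S_m)+\frac{a_{m+1}-2a_m+a_{m-1}+o(1)}{v_m}=0.$$

Since $x_m$ or $v_m$ has a pole, the conditions (7.3) or (7.4) hold at $m$. Hence there is no exceptional block at a site of $\cal F$, and counting zeros gives

$$\sum_{j=1}^nd_j\le\sum_{j=1}^n(Z_{j+1}+Z_{j-r})-\frac12\sum_{m\in{\cal F},\ m\le n-r}Z_m.$$

We combine this with (7.5). The sums telescope, and $Z_1=Z_{1-r}=0$ because $y_0$ and $y_1$ are polynomials. We are left with

$$Z_{n+1}-Z_{n+1-r}\ \ge\ n+\frac12\sum_{m\in{\cal F},\ m\le n-r}Z_m.\tag{7.6}$$

The first term on the right already gives $Z_{n+1}\ge n^2/4$. If $m\in\cal F$, we add (7.6) for $n=m+r,m+2r,\dots,m+mr$ and obtain

$$d_{(r+1)m+1}\ge\tfrac12mZ_m\ge\tfrac18m(m-1)^2.$$

If $\cal F$ contains all large integers, then eventually $Z_{n+1}\ge Z_{n+1-r}+Z_{n-r}/2$, and the growth is exponential.

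*Each of the systems (2.8), (3.9), (3.12) and (4.3) has degree growth $O(n^2)$ if and only if the corresponding condition (7.3) or (7.4) holds for all large $m$. Otherwise $\limsup d_n/n^3>0$. If the condition fails for all large $m$, the algebraic entropy is positive.*

In other words, quadratic growth forces $q$ to satisfy d-P$_{\rm I}$ or alternate d-P$_{\rm I}$ from some point on. For P$_{45}$ it forces $q$ and $\hat q$ to satisfy the same equation, up to the alternating shift above.

## 8. Conclusion

We have obtained contiguity relations for P$_{42}$, P$_{45}$, P$_{46}$ and P$_{47}$. With the result of [8] on P$_{35}$, this covers every equation of the classification whose coefficients come from P$_{\rm II}$ or P$_{\rm IV}$. All these relations have the least possible length, and only P$_{42}$ admits a single-valued scalar one. For the other equations the branches of the scalar relation never recombine, although the underlying birational system has quadratic degree growth.

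Two restrictions should be kept in mind. The statement on the length concerns the standard Bäcklund transformations. The count of branches concerns generic particular solutions, and it would be interesting to know whether some branches merge when the coefficients are rational solutions of P$_{\rm II}$.
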